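# Bounded versus continuous primitives on aperiodic tilings: the Kelly–Sadun conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that a pattern equivariant cocycle of degree at least 2 on a repetitive tiling may have a bounded primitive and no continuous one. This disproves a conjecture of Kelly and Sadun on mass transport, in every dimension $n\ge2$. Counterexamples exist among linearly repetitive tilings and among codings of torus rotations, but not among self-similar tilings.

Sur un pavage répétitif, un cocycle équivariant de degré au moins 2 peut avoir une primitive bornée sans avoir de primitive continue. Cela réfute une conjecture de Kelly et Sadun en toute dimension $n\ge 2$, même pour les pavages linéairement répétitifs.

## 1. Introduction

### 1.1. The problem

The Gottschalk–Hedlund theorem [8] says that, over a minimal homeomorphism, a continuous function with bounded Birkhoff sums is the coboundary of a continuous function. The same holds for 1-cochains on a repetitive tiling of $\mathbb R^n$ [11]. M. Kelly and L. Sadun [12] asked whether it persists in higher degree.

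Call a strongly pattern equivariant $k$-cochain $\alpha$ *well-balanced* if $|\alpha(A)|\le C|\partial A|$ for all $k$-chains $A$. Call it *asymptotically negligible* if it has a weakly pattern equivariant primitive, that is, one which depends continuously on the tiling (see Section 2). These conditions define subspaces
$$H^k_{AN}\subset H^k_{WB}\subset H^k$$
of the real Čech cohomology of the tiling space. In degree $n$ they govern mass transport. Two positive, strongly pattern equivariant mass distributions are related by a bounded transport exactly when their difference is well-balanced. They are related by a weakly pattern equivariant transport exactly when it is asymptotically negligible [12, Theorem 1.3].

Conjecture 1.4 of [12] states that *$H^n_{WB}=H^n_{AN}$ for every repetitive tiling of $\mathbb R^n$ of finite local complexity*. It is proved there for $n=1$ and for canonical cut-and-project tilings of codimension one, and the same question is raised for $k<n$. We answer it negatively in every degree $k\ge2$.

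**Theorem 1.** *Let $n\ge2$. There are aperiodic repetitive tilings of $\mathbb R^n$ by unit cubes with finitely many labels such that*
$$H^k_{WB}\neq H^k_{AN}\qquad\text{for all } 2\le k\le n .$$
*Such a tiling can be chosen in either of the following classes:*

i) *linearly repetitive tilings;*

ii) *codings of a minimal translation action of $\mathbb Z^n$ on the torus $\mathbb T^n$ by a finite partition into boxes.*

In particular, these tilings carry mass distributions related by a bounded transport but by no weakly pattern equivariant one. In case ii), the positions of each label form a model set with a box as its window.

The planar example in i) is generated by three substitutions, applied in a non-periodic order. The following complement shows that one substitution cannot suffice.

**Theorem 2.** *Consider an aperiodic primitive self-similar tiling of $\mathbb R^n$ of finite local complexity, with dilation factor $\lambda$. For $1\le k\le n$, both $H^k_{WB}$ and $H^k_{AN}$ equal the sum of the generalized eigenspaces of the substitution on $H^k$ whose eigenvalues have modulus less than $\lambda^{k-1}$.*

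For $k=1$, this description of $H^1_{AN}$ is due to A. Clark and L. Sadun [4]. For $k=n$, the threshold $\lambda^{n-1}$ is familiar from work on bounded displacement [1], [7], [17].

**Question.** Does the conjecture hold for canonical cut-and-project tilings of codimension at least two?

### 1.2. The method

Bounded primitives are obtained by duality from an isoperimetric inequality, as in the work of Laczkovich [13] and Bourgain–Brezis [3]. A continuous primitive forces the constant in this inequality to become small after averaging. This is a large scale relative of the condition of De Pauw and Pfeffer [5]. So we need a function $f$ on $\mathbb Z^2$ which satisfies $|f(E)|\le C|\partial E|$ and saturates this inequality, up to a constant, at arbitrarily large scales.

For ii), it suffices to place heavily charged squares very sparsely. Linear repetitivity forbids sparse patterns, so i) needs another mechanism. We use long thin vertical segments carrying a small charge $\pm a$ per unit length. A curve can collect the positive ones only by making sideways steps, of total length about $a$ per unit height. Doing this at $1/a$ different scales yields a set whose charge is comparable to its perimeter.

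The main estimate, Proposition 5.1, says that, up to a summable error, no curve collects charge at a given scale without paying for it in length. These payments telescope, as they do in Jones' travelling salesman theorem [9]. Multiscale approximation of curves was used for discrepancy estimates by Leighton and Shor [15].

### 1.3. Organization of the paper

Section 2 fixes the terminology. Section 3 reduces Theorem 1 to two properties of a function on $\mathbb Z^2$. The linearly repetitive tiling is built in Section 4 and analyzed in Section 5. Section 6 treats rotations of the torus, and Section 7 treats self-similar tilings.

## 2. Tilings and pattern equivariant cochains

Tiles are labelled convex polytopes meeting face to face. We assume finite local complexity: up to translation there are finitely many patches of each size. A tiling is *repetitive* if for each $r$ there is $R$ such that every patch of diameter at most $r$ has a translate in every ball of radius $R$. It is *linearly repetitive* if one can take $R=Cr$ for $r\ge1$. It is *aperiodic* if no nonzero translation preserves it.

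A cellular cochain is *strongly pattern equivariant* (sPE) if its value on a cell depends only on the pattern, up to translation, within a fixed distance of that cell. This distance is called its radius. A uniform limit of sPE cochains is *weakly pattern equivariant* (wPE). The cohomology of the sPE cochains is $H^k$, see [10], [16].

For a finite real chain $A=\sum a_c\,c$, put $|A|=\sum|a_c|\operatorname{vol}(c)$. In degree $n$, the well-balanced condition can equivalently be tested on patches, by passing to level sets.

A *configuration* is a map $\omega$ from $\mathbb Z^n$ to a finite set. We regard it as a labelled cubical tiling. It has *uniform frequencies* if the averages of each sPE function over cubes of side $R$ converge to a constant as $R\to\infty$, uniformly in the cube. This holds for linearly repetitive configurations [14]. By Weyl's theorem, it also holds for the codings in Theorem 1–ii).

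We identify $z\in\mathbb Z^2$ with the square $z+[0,1)^2$, and write $f(E)=\sum_{z\in E}f(z)$. A *disc* is a finite set $E\subset\mathbb Z^2$ bounded by one simple closed lattice curve.

## 3. The duality argument

**Lemma 3.1.** *A cochain $\alpha$ satisfies $|\alpha(A)|\le C|\partial A|$ for some $C$ and all $A$ if and only if it has a bounded primitive.*

*Proof.* If the inequality holds, then $\partial A\mapsto\alpha(A)$ is a well defined bounded functional on boundaries. A Hahn–Banach extension is a bounded primitive. The converse is Stokes' formula. ∎

Let $u$ be the Fibonacci word. It is aperiodic and linearly repetitive, and it codes an irrational rotation by two intervals. Given a configuration $\omega$ on $\mathbb Z^2$, put
$$\omega^{(n)}(z,z_3,\dots,z_n)=(\omega(z),u(z_3),\dots,u(z_n)).$$
Aperiodicity, repetitivity, uniform frequencies and membership in either class of Theorem 1 pass from $\omega$ to $\omega^{(n)}$.

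**Proposition 3.2.** *Let $\omega$ be a configuration on $\mathbb Z^2$ with uniform frequencies, and let $f$ be an sPE function. Assume that:*

(a) *$|f(E)|\le C|\partial E|$ for every disc $E$;*

(b) *there are $c>0$ and nonempty finite sets $E_j$ such that, for every $z\in\mathbb Z^2$,*
$$\liminf_{j\to\infty}f(E_j+z)/|\partial E_j|\ge c .$$

*Then $\omega^{(n)}$ satisfies $H^k_{WB}\ne H^k_{AN}$ for $2\le k\le n$.*

*Proof.* A real 1-cycle is a positive combination of simple closed curves, without cancellation. Hence (a) extends to all 2-chains, and Lemma 3.1 gives a bounded $\beta$ with $\delta\beta=f$. Let $\vartheta$ be the translation invariant cochain $dz_3\wedge\dots\wedge dz_k$ on $\mathbb R^{n-2}$, with $\vartheta=1$ if $k=2$. The product $\alpha=f\times\vartheta$ is sPE and equals $\delta(\beta\times\vartheta)$, so it is well-balanced.

Suppose that $\alpha=\delta\beta'$ with $\beta'$ wPE. The averages of the translates of $\beta'$ by $\{0,\dots,R-1\}^n$ converge uniformly to a translation invariant cochain, and such a cochain is closed. The corresponding averages $\alpha_R$ therefore satisfy $|\alpha_R(A)|\le\varepsilon_R|\partial A|$, with $\varepsilon_R\to0$.

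Take $A=E_j\times[0,m]^{k-2}\times\{0\}^{n-k}$, divide by $m^{k-2}$ and let $m\to\infty$. This gives
$$R^{-2}\sum_{z\in\{0,\dots,R-1\}^2}f(E_j+z)\le\varepsilon_R|\partial E_j| .$$
For $\varepsilon_R<c$ and $j$ large, this contradicts (b). ∎

## 4. A linearly repetitive tiling

### 4.1. Three substitutions

Let $b=2^{11}$. We use $b\times b$ arrays, indexed by a column $x$ and a row $y$ in $\{0,\dots,b-1\}$. Define three indicator arrays:

- $M^+$ is the indicator of $\{x+y\equiv-1\text{ or }-2 \pmod b\}$, with two cells in each row and column;
- $M^0$ is the indicator of the column $x=b-1$;
- $M^-$ is the indicator of the cell $(b-1,0)$.

Let $\tau(0),\dots,\tau(b-1)$ be the word $1,1,-1,-1$ repeated.

We also need an array $K$ displaying all small patterns. Consider the $324$ pairs $(S,j)$, where $S$ is a $2\times2$ array with entries in $\{0,\pm1\}$ and $0\le j\le3$. Give each pair its own four consecutive columns among the first $1296$. In those columns, write the block $\begin{pmatrix}S&-S\\-S&S\end{pmatrix}$ in rows $j,\dots,j+3$. All other entries of $K$ are zero. Then:

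- (K1) each row and each column of $K$ has sum zero;
- (K2) $K$ vanishes on the supports of $M^+$, $M^0$ and $M^-$;
- (K3) every $S$ occurs in $K$ in two rows $j,j+1$ for which $(\tau(j),\tau(j+1))$ is any prescribed pair of signs.

A *round of order $N$* is the word $\mathcal R_N=(M^+)^{22N}(M^0)^N(M^-)^{2N}$. Let $M_0,M_1,M_2,\dots$ be the letters of the infinite word
$$(M^-)^3\,\mathcal R_1^{\,b}\;(M^-)^3\,\mathcal R_2^{\,b^2}\;(M^-)^3\,\mathcal R_3^{\,b^3}\cdots .$$

A *cell of level $i$* is a square $b^i(z+[0,1)^2)$ with $z\in\mathbb Z^2$. For $x\in\mathbb R$, let $x_i=\lfloor x/b^i\rfloor \bmod b$. Choose functions $s_i(x,y)\in\{0,\pm1\}$ and $t_i(y)\in\{\pm1\}$, constant on cells of level $i$, such that for all $i\geq 0$
$$t_i=t_{i+1}\,\tau(y_i),\qquad s_i=s_{i+1}M_i(x_i,y_i)+t_{i+1}K(x_i,y_i).\tag{4.1}$$
By (K2), this rule preserves the sets of values. To obtain such functions, start from constants at a high level, apply (4.1) downwards, and extract a diagonal subsequence. Set
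$$\omega=(s_0,t_0),\qquad f=s_0 .$$

### 4.2. First properties

Let $\mu_i(x,y)=\prod_{l<i}M_l(x_l,y_l)$, and let $q_i$ be its integral over a cell of level $i$. Write $\mathbf e(\xi)=e^{2\pi\sqrt{-1}\,\xi}$. In this section and the next, $C$ denotes absolute constants.

**Lemma 4.1.**

i) *$\omega$ is linearly repetitive.*

ii) *The sum of $f$ over a full row or column of unit squares in a cell of level $i$ is $s_i$ times the corresponding sum of $\mu_i$. This sum is $o(b^i)$, uniformly. The sum of $f$ over the cell is $q_is_i$.*

iii) *There is $\varepsilon\in(0,1)$ such that, for all $i$, all $\xi\in\mathbb R$ and all integer intervals $J$,*
$$\Big|\sum_{j\in J}t_i(jb^i)\,\mathbf e(j\xi)\Big|\le C|J|^{1-\varepsilon}.$$

*Proof.* i) A pattern of diameter at most $b^i$ lies in a $2\times2$ block of cells of level $i$. The content of this block is determined by the values of $(s_i,t_i)$ on it. By (K2) and (K3), all such values occur inside every cell of level $i+1$.

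ii) The identities follow by induction from (4.1) and (K1). The row and column sums of each $M_l$ are at most $b$, and they are at most $1$ for infinitely many $l$. This gives the bound $o(b^i)$.

iii) The numbers $1,\mathbf e(\xi),-\mathbf e(2\xi)$ are never all equal. So $\max_\xi|\sum_y\tau(y)\mathbf e(y\xi)|\le b^{1-\varepsilon}$ for some $\varepsilon\in(0,1)$. Over a $b$-adic interval of length $b^m$, the sum factors by (4.1) and has modulus at most $b^{m(1-\varepsilon)}$. Finally, $J$ is a disjoint union of at most $2b$ such intervals of each length $b^m\le|J|$. ∎

Call $A_i=q_i/b^i$ the *amplitude* of level $i$. The letters $M^+,M^0,M^-$ multiply it by $2,1,1/b$ respectively. If a round of order $N$ starts at level $u$ and $a=b^{-N}$, then
$$A_u=a^3,\qquad A_{u+22N}=A_{u+23N}=a,\qquad A_{u+24N}=a^2,\qquad A_{u+25N}=a^3,$$
and $A_i\le a$ throughout the round. Call the levels $u\le i<u+24N$ *active*. There are $1/a$ rounds of order $N$, so
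$$\sum_{i\text{ not active}}A_i<\infty.\tag{4.2}$$

## 5. Proof of Theorem 1–i): paying for charge with length

### 5.1. One round

Use the norm $|(x,y)|_*=\sqrt{x^2+y^2}+|x|$, and let $\mathcal L(\Gamma)$ be the length of a polygonal arc $\Gamma$ in this norm. The word "length" alone refers to Euclidean length. If $\Delta=(\Delta x,\Delta y)$ is the chord of $\Gamma$, define its *excess* by
$$e(\Gamma)=\mathcal L(\Gamma)-|\Delta|_* .$$
Let $I$ be the interval between the abscissae of the endpoints. Since $\int_\Gamma|dx|-|\Delta x|\le e(\Gamma)$, every bounded Borel function $\varphi\ge0$ satisfies
$$\int_\Gamma\varphi(x)\,|dx|\le\int_I\varphi+e(\Gamma)\sup\varphi .\tag{5.1}$$

Fix a round of order $N$ starting at level $u$. In this subsection we divide lengths by $b^u$ and count levels from $u$, also in the definition of $\mu_i$. Put
$$a=b^{-N},\qquad D=24N,\qquad L=b^{25N},$$
so that $b^D=aL$. Iterating (4.1) gives
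$$s_0=\sum_{i<D}F_i+s_D\mu_D,\qquad F_i=t_{i+1}K(x_i,y_i)\,\mu_i .\tag{5.2}$$

On a cell of level $i+1$ with lower left corner $(x',y')$, put
$$U_i(x,y)=a^3\int_{x'}^x\int_{y'}^yF_i .$$
By (K1), $U_i$ vanishes on the boundary of each such cell. Thus $U=\sum_{i<D}U_i$ is continuous and piecewise bilinear, and $\partial_x\partial_yU=a^3\sum_{i<D} F_i$.

The integral of $\mu_i$ over a horizontal period is at most $m_i=2^{\min(i,22N)}\le a^{-2}$. Hence
$$|\partial_yU_i|\le ba^3m_i\le ba,\qquad |U_i|\le ba^2L.\tag{5.3}$$

Let $c_i(x)$ be the integral of $\mu_i(x,\cdot)$ over a vertical period. Then
$$|\partial_xU_i|\le\Lambda_i(x):=ba^3c_i(x)\,1_{\{x_i\neq b-1\}} .$$
For $i<22N$ we have $c_i=2^i$. For $i\ge22N$ we have $c_i\le a^{-3}$, and $c_i(x)=0$ unless $x_l=b-1$ for all $22N\le l<i$. So the $\Lambda_i$ with $i\ge22N$ have disjoint supports. Moreover $\Lambda_i$ has period at most $aL$. Its mean is at most $ba$, because the mean of $a^3c_i$ is an amplitude of the round. Therefore $\Lambda=\sum_{i<D}\Lambda_i$ satisfies
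$$|\partial_xU|\le\Lambda\le2b,\qquad\int_I\Lambda\le CNa\,(|I|+aL)\tag{5.4}$$
for every interval $I$.

**Proposition 5.1.** *Let $\varepsilon'=\varepsilon/184$. Every polygonal arc $\Gamma$ of length at most $L$ satisfies*
$$\Big|\int_\Gamma\partial_yU\,dy\Big|\le C\,e(\Gamma)+CN^2a^{1+\varepsilon'}L .$$

*Proof.* Write $e=e(\Gamma)$. Put $\nu=\lceil11\varepsilon N/92\rceil$ and $\sigma=2^{-\nu/2}$. Then $1\le\nu\le N$ and
$$\sigma\le a^{\varepsilon'},\qquad a^{\varepsilon/4}\le C\sigma^{46}.\tag{5.5}$$
It suffices to bound the integral by $Ce+CN^2a\sigma L$. If $e\ge NaL$, this follows from (5.3). So assume $e<NaL$.

**Step 1: nearly vertical arcs.** Suppose $|\Delta x|\le\sigma L$. Write $\partial_yU\,dy=dU-\partial_xU\,dx$. By (5.1), (5.3) and (5.4), the integral is at most $Ce+CNa(\sigma+a)L$, which suffices.

From now on $|\Delta x|>\sigma L$. Let $\theta$ be the angle between the tangent of $\Gamma$ and the chord, and let $V=\int_\Gamma|\sin\theta|$. We have $\sin^2\theta\le2(1-\cos\theta)$ and $\int_\Gamma(1-\cos\theta)\le e$. By Cauchy–Schwarz, $V\le\sqrt{2Le}$. Hence
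$$e+V\le CNa^{1/2}L.\tag{5.6}$$

**Step 2: nearly horizontal arcs.** Suppose $|\Delta y|\le\sigma L$. Decomposing the tangent along the chord and its normal gives
$$\int_\Gamma|dy|\le|\Delta y|+e+V\le CN\sigma L .$$
We conclude by (5.3).

**Step 3: oblique arcs.** In the remaining case, $\kappa=\Delta x/\Delta y$ satisfies $\sigma\le|\kappa|\le1/\sigma$. The function $v=x-\kappa y$ satisfies $\int_\Gamma|dv|\le2V/\sigma$. We shall prove that, for each $i<D$,
$$\Big|\int_\Gamma\partial_yU_i\,dy\Big|\le CNa\sigma L.\tag{5.7}$$
For $i<11N$ this is clear, since $|\partial_yU_i|\le ba^2$.

Let $i\ge11N$ and $P=b^{i+1}$. Then $\partial_yU_i=t_{i+1}(y)\Phi(x,y)$, where $\Phi$ is $P$-periodic in both variables. Put $l=i+1-\nu$, so that $0\le l\le i$. Fix a smooth $\chi\ge0$, supported in $(-1,1)$, with $\sum_j\chi(\cdot-j)=1$. Define
$$\tilde\Phi(x,y)=\sum_{j\in\mathbb Z}\chi(x/b^l-j)\,\Phi(jb^l,y).$$

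**Step 3a: the interpolation error.** On $[jb^l,(j+1)b^l)$, the difference $|\Phi-\tilde\Phi|$ is bounded by the variation of $\Phi(\cdot,y)$ over this interval. This variation is at most $a^3m_l$. It vanishes unless $x_{l'}=b-1$ for all $\max(l,22N)\le l'<i$.

So $|\Phi-\tilde\Phi|\le\rho(x)$, where $\rho\le a$ is $P$-periodic and has mean at most $a^3m_i2^{l-i}\le2a\sigma^2$. Using $dy=(dx-dv)/\kappa$ together with (5.1), (5.5) and (5.6), we get
$$\int_\Gamma\rho\,|dy|\le C\sigma^{-1}a\,\big(\sigma^2L+e+V/\sigma\big)\le CNa\sigma L .$$

**Step 3b: cancellation.** Expand $\tilde\Phi(x,y)=\sum_{h\in\mathbb Z}\phi_h(y)\,\mathbf e(hx/P)$. We have $|\tilde\Phi|\le Ca$, $|\partial_x^3\tilde\Phi|\le Cab^{-3l}$ and $P/b^l=\sigma^{-22}$. It follows that
$$\sum_h(1+|h|)\,\|\phi_h\|_\infty\le Ca\sigma^{-44}.\tag{5.8}$$
The contribution of the $h$-th mode is $\int_\Gamma\mathbf e(hv/P)\,dG(y)$, where
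$$G(y)=\int_0^yt_{i+1}(y')\,\phi_h(y')\,\mathbf e(h\kappa y'/P)\,dy' .$$

Put $T=a^{-1/4}$, so that $TP\le L$. Since $\phi_h$ is $P$-periodic, Lemma 4.1–iii) shows that $G$ oscillates by at most $C\|\phi_h\|_\infty PT^{1-\varepsilon}$ on intervals of length $TP$. Cut $\Gamma$ into at most $2L/(TP)$ pieces of length at most $TP$, and integrate by parts on each. This yields
$$\Big|\int_\Gamma\mathbf e(hv/P)\,dG\Big|\le C\|\phi_h\|_\infty\big(LT^{-\varepsilon}+|h|\,TV/\sigma\big)\le C(1+|h|)\,\|\phi_h\|_\infty\, N\sigma^{-1}a^{\varepsilon/4}L .$$
By (5.8) and (5.5), the sum over $h$ is at most $CNa\sigma L$. This proves (5.7), and summing over $i$ completes the proof. ∎

### 5.2. The isoperimetric inequality

We return to the original units and numbering.

**Proposition 5.2.** *$|f(E)|\le C|\partial E|$ for every disc $E$.*

*Proof.* Let $\gamma$ be the positively oriented boundary of $E$, parametrized by arc length, and let $p$ be its length. The average of $f$ over cells of level $i$ is $f^{(i)}=A_ib^{-i}s_i$. Therefore
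$$f(E)=\sum_{i\geq 0}d_i,\qquad d_i=\int_E\big(f^{(i)}-f^{(i+1)}\big).$$
The integrand is bounded by $2A_ib^{-i}$ and has mean zero on cells of level $i+1$. If $p\ge b^i$, at most $Cp/b^i$ of these cells meet $\gamma$. In any case $E$ has area at most $p^2$. So
$$|d_i|\le CA_i\,p\,\min(1,p/b^i).$$

Three groups of levels therefore contribute $O(p)$ in total:

- the levels that are not active, by (4.2);
- the levels with $b^i>p$, since $A_i\le1$;
- the round, if there is one, with $b^u\le p<b^{u+25N}$, since $Na\le1$.

It remains to treat the active levels of the rounds with $b^{u+25N}\le p$. For such a round, (5.2) gives
$$f^{(u)}-f^{(u+24N)}=g+g',\qquad g=a^3b^{-u}\sum_{i<D}F_i(\cdot/b^u),\qquad |g|\le2a^3b^{-u}.$$
On each cell of level $u+24N$, the function $g'$ has mean zero and $L^1$ norm at most $2q_{u+24N}$. Counting the cells that meet $\gamma$ gives $|\int_Eg'|\le Ca^2p$.

Let $\gamma_i$ be the closed polygon with vertices $\gamma(0),\gamma(b^i),\gamma(2b^i),\dots,\gamma(p)$. The numbers $\mathcal L(\gamma_i)$ are nonincreasing in $i$ and at most $2p$.

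The difference $\gamma-\gamma_u$ is a sum of at most $2p/b^u$ loops of length at most $2b^u$. The winding number of a loop has $L^1$ norm at most the square of its length. Hence $\int_Eg$ differs from $\int g\operatorname{ind}_{\gamma_u}$ by at most $Ca^3p$, where $\operatorname{ind}$ denotes the winding number.

The vertices of $\gamma_{u+25N}$ cut $\gamma_u$ into at most $2p/b^{u+25N}$ arcs of length at most $b^{u+25N}$. Apply Green's formula, and then Proposition 5.1 to each rescaled arc. Including the two errors above, we obtain
$$\Big|\sum_{u\le i<u+24N}d_i\Big|\le C\big(\mathcal L(\gamma_u)-\mathcal L(\gamma_{u+25N})\big)+CN^2a^{1+\varepsilon'}p .$$
Now sum over the rounds. The first terms telescope and give at most $Cp$. There are $1/a$ rounds of order $N$, so the second terms give at most $Cp\sum_NN^2b^{-\varepsilon'N}\le Cp$. ∎

### 5.3. Sets of large charge

**Proposition 5.3.** *The function $f$ satisfies condition* (b) *of Proposition 3.2, with $c=1/(5b)$.*

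*Proof.* Fix $N$, and put $J=b^N=1/a$. Let the rounds of order $N$ start at levels $u_1<\dots<u_J$, and let $u_{J+1}=u_J+25N$. Put
$$H=b^{u_{J+1}},\qquad w_j=b^{u_j+22N},\qquad r_j=b^{u_j+23N}.$$

Fix a nonzero column $x^*$ of $K$. By (K1) it contains both signs. Consider the vertical strip
$$(x^*+1)r_j-w_j\le x<(x^*+1)r_j$$
and its translates by multiples of $b^{u_{j+1}}$. There, the digits of $x$ equal $b-1$ at the $M^0$-levels of round $j$, and the next digit is $x^*$. By (4.1), on these strips
$$s_{u_j+22N}=t_{u_j+23N+1}(y)\,K(x^*,y_{u_j+23N})=:\eta_j(y).$$
The function $\eta_j$ is constant on $b$-adic intervals of length $r_j$. It equals $1$ on a proportion at least $1/b$ of $[0,H)$. Define
$$\xi_j=(x^*+1)r_j-w_j+w_j1_{\{\eta_j=1\}},\qquad X_j=\sum_{j'\ge j}\xi_{j'},\qquad X_{J+1}=0,$$
and
$$E_N=\{0\le y<H,\ 0\le x<X_1(y)\}.$$

We have $X_1\le H$, and the total variation of $\xi_j$ on $[0,H)$ is at most $Hw_j/r_j=aH$. Hence $|\partial E_N|\le5H$.

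The function $X_{j+1}$ takes values in $b^{u_{j+1}}\mathbb Z$ and is constant on $b$-adic intervals of length $b^{u_{j+1}}$. So the part $\{X_{j+1}\le x<X_j\}$ of $E_N$ consists of pieces of two kinds.

The first kind are full strips of width $(x^*+1)r_j-w_j$ along the left sides of cells of level $u_{j+1}$. On them the digit $x_{u_{j+1}-1}$ is $0$, so $\mu_{u_{j+1}}$ vanishes. Their charge is zero by Lemma 4.1–ii).

The second kind are cells of side $w_j$ on which $\eta_j=1$. There are at least $H/(bw_j)$ of them, each of charge $aw_j$. Summing over $j$,
$$f(E_N)\ge J\,aH/b=H/b\ge|\partial E_N|/(5b).$$

Finally, fix $z\in\mathbb Z^2$. The set $E_N$ is a union of cells of level $u_1$. Translating it in unit steps, we express $f(E_N+z)-f(E_N)$ as a signed sum of the charges of $O_z(|\partial E_N|/b^{u_1})$ rows or columns of length $b^{u_1}$. Each differs by $O_z(1)$ squares from a full row or column of a cell of level $u_1$. By Lemma 4.1–ii), the difference is $o(|\partial E_N|)$ as $N\to\infty$. ∎

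*Proof of Theorem 1–i).* By Lemma 4.1–i) and Propositions 5.2 and 5.3, Proposition 3.2 applies to $\omega$. It remains to check that $\omega$ is aperiodic.

By Lemma 4.1–iii), $t_0$ is not periodic, so any period of $\omega$ is horizontal. Suppose $(m,0)$ is a period with $m>0$. Every row of $f$ has mean zero by Lemma 4.1–ii). Hence
$$f(x,y)=G(x+1,y)-G(x,y),\qquad G(x,y)=\frac1m\sum_{j=0}^{m-1}j\,f(x+j,y).$$
Thus $f$ has an sPE primitive, which the proof of Proposition 3.2 excludes. ∎

## 6. Proof of Theorem 1–ii): rotations of the torus

In this section put $q_j=2^{4^j}$ for $j\ge1$, and let $\theta=\sum_j1/q_j$, which is irrational. Braces around a number denote its fractional part. For $q=q_j$, the number $\eta_j=\{q\theta\}$ lies in $(q^{-3},2q^{-3})$. Also, $\theta$ is within $2q^{-4}$ of a reduced fraction with denominator $q$. So any $q$ consecutive points of an orbit of the rotation by $\theta$ are $1/(2q)$-separated.

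Let $I_1,I_2,\dots$ be consecutive half-open arcs of $\mathbb T$ of lengths $|I_j|=q_j\eta_j=\{q_j^2\theta\}$. Their union is a proper arc $I$. Choose $\xi\in\mathbb T$ whose orbit avoids the endpoints of $I$. For $x,y\in\mathbb Z$, put
$$g(x)=1_I(\xi+x\theta)-|I|,\qquad\omega(x,y)=(g(x),g(y)),\qquad f(x,y)=g(x)g(y).$$
The configuration $\omega$ codes a minimal translation action on $\mathbb T^2$ by four rectangles. It is repetitive and aperiodic.

**Lemma 6.1.** *Let $q=q_j$. There is a periodic set $\Pi\subset\mathbb R$, made of intervals of length $q^2$ repeated with a period at least $q^3/2$, such that the following holds. If $A$ is an integer interval of length $r\in[q,q^4]$, then*
$$|g(A)|\le Cr^{1/4}+C\min(r/q,\,q)\le Cr^{1/2},$$
*and $|g(A)|\le Cr^{1/3}$ if $A\cap\Pi=\emptyset$. Moreover, some interval $A$ of length $q^2$ has $g(A)\ge q-Cq^{1/4}$.*

*Proof.* Write $g=\sum_lg_l$, where $g_l(x)=1_{I_l}(\xi+x\theta)-|I_l|$. Let $\zeta$ be $\xi$ minus the left endpoint of $I_j$. Hecke's classical identity reads
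$$g_j(x)=\{\zeta+(x-q^2)\theta\}-\{\zeta+x\theta\}.$$
So $g_j(A)$ is the difference of two sums of $q^2$ consecutive terms $\{\zeta+x\theta\}$. By the Denjoy–Koksma inequality, any $q$ consecutive terms add up to $q/2+O(1)$. Hence $|g_j(A)|\le Cq_j$ for every interval $A$ and every $j$.

The indices $l<j$ therefore contribute $O(q^{1/4})$ to $g(A)$. The arc $\bigcup_{l>j}I_l$ has length less than $3q_{j+1}^{-2}$, so it is visited at most once during $A$. Thus
$$g(A)=g_j(A)+O(q^{1/4}).$$
Visits to $I_j$ are at least $q$ steps apart, so $|g_j(A)|\le Cr/q$. This proves the first estimate.

If $x$ is a visit to $I_j$, multiplication by $q$ shows that $x$ belongs to
$$\Pi=\big\{x\in\mathbb R:\ \{q\zeta+x\eta_j\}<q^2\eta_j\big\}.$$
If $A$ misses $\Pi$, then $|g_j(A)|\le C\min(r/q^2,q)\le Cr^{1/3}$.

Finally, choose an integer $x$ with $\{\zeta+x\theta\}<\eta_j$. Then $x,x+q,\dots,x+(q-1)q$ are all visits to $I_j$. So $g_j([x,x+q^2))\ge q-2$. ∎

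*Proof of Theorem 1–ii).* We check the two conditions of Proposition 3.2. For (b), take $E_j=A\times A$, with $A$ as in the last assertion of Lemma 6.1. Then $|\partial E_j|=4q_j^2$, and $f(E_j+z)\ge(1-o(1))q_j^2$ for each fixed $z$.

For (a), let $E$ be a disc of perimeter $p$. Following [13], split it into maximal dyadic squares. Those of side $r$ exist only for $r\le p$, and they lie within distance $3r$ of $\partial E$. So there are at most $Cp/r$ of them. The squares with $r<q_1$ contribute $O(p)$.

Let $q=q_j\le r<q^4$, and let $Q$ be one of the squares of side $r$. By Lemma 6.1, $|f(Q)|\le Cr^{5/6}$, with an additional term $C\min(r/q,q)^2$ when $Q$ meets $\Pi\times\Pi$.

The number of squares that meet $\Pi\times\Pi$ is at most $C(1+p/q^3)\max(1,q^2/r)^2$. For $r>q^3$ this follows from the bound $Cp/r$. For $r\le q^3$ it holds because $\partial E$ is connected, so that its $3r$-neighbourhood meets at most $C(1+p/q^3)$ components of $\Pi\times\Pi$.

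The additional terms thus add up to at most
$$C\min\big(q^2+p/q,\ pr/q^2\big)\le C\big(\sqrt{pr}+p\,r^{-1/4}\big).$$
Summing over dyadic $r\le p$ gives
$$|f(E)|\le Cp+C\sum_r\big(p\,r^{-1/6}+\sqrt{pr}\big)\le Cp .\qquad∎$$

## 7. Self-similar tilings: proof of Theorem 2

Let $\mathbf T$ be the tiling. It is obtained from $\lambda\mathbf T$ by subdividing each tile according to its type. We use three known facts:

- the pattern of $\lambda\mathbf T$ near a point is determined by the pattern of $\mathbf T$ in a ball of fixed radius around it [18];
- $H^k$ is finite dimensional [2];
- integration over cells identifies the cohomology of smooth sPE forms with $H^k$ [10], [16].

The substitution acts on forms by pulling back under $x\mapsto\lambda x$. Let $\Theta$ be $\lambda^{1-k}$ times this operator. It commutes with $d$ and preserves the uniform norm of $(k-1)$-forms. It preserves sPE forms and does not increase their radius. By the first fact, $\Theta^{-1}$ also preserves sPE forms.

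Let $\mathcal S$ be the space of classes $c\in H^k$ with $\Theta^jc\to0$. This is the subspace described in Theorem 2. It suffices to prove that $H^k_{WB}\subset\mathcal S\subset H^k_{AN}$.

**Step 1: $\mathcal S\subset H^k_{AN}$.** Let $\alpha$ be a column of closed sPE forms representing a basis of $\mathcal S$. Then $\Theta\alpha=B\alpha+d\gamma$, where $\gamma$ is sPE and the matrix $B$ has spectral radius less than $1$. Iterating gives
$$\alpha=B^J\Theta^{-J}\alpha+d\sum_{j<J}B^j\Theta^{-j-1}\gamma .$$
As $J\to\infty$, the first term tends to zero uniformly and the sum converges uniformly. Integrating its limit over cells gives wPE primitives.

**Step 2: $H^k_{WB}\subset\mathcal S$.** Let $\alpha$ be a closed sPE form representing a well-balanced class, and let $S$ be a smooth compactly supported $k$-current. Apply the Federer–Fleming deformation theorem [6] to the cells of $\mathbf T$, of which there are finitely many shapes. It gives $\partial S=\partial A+\partial Q$, where $A$ is a cellular chain, and both $|\partial A|$ and the mass of $Q$ are at most $C$ times the mass of $\partial S$.

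Thus $S(\alpha)=\alpha(A)+Q(\alpha)$ is bounded by a multiple of the mass of $\partial S$. By Hahn–Banach, $\alpha=d\beta$ with $\beta\in L^\infty$.

Fix a mollifier $\phi$ supported in the unit ball, and put
$$\psi_j=\phi*\Theta^j\alpha=d(\phi*\Theta^j\beta).$$
These forms represent $\Theta^j[\alpha]$. They are uniformly Lipschitz, and they are sPE with a radius independent of $j$. We have $\sum_j|\widehat{\nabla\phi}(\lambda^j\xi)|^2\le C$. Plancherel's theorem, applied to $\beta 1_{B(0,2R)}$, gives
$$\sum_{j\le J}\int_{B(0,R)}|\psi_j(\lambda^{-j}x)|^2\,dx\le CR^n\|\beta\|_\infty^2\qquad(R\ge\lambda^J).$$
Hence the lower mean values of $|\psi_j|^2$ over $\mathbb R^n$ are summable in $j$.

Suppose $|\psi_j|\ge\eta$ at some point. By repetitivity and the Lipschitz bound, this lower mean value is then at least some $c(\eta)>0$, independent of $j$. So $\psi_j\to0$ uniformly. The cochains obtained by integrating the $\psi_j$ have bounded radius, so they lie in one finite dimensional space, where they tend to zero. Therefore $\Theta^j[\alpha]\to0$. ∎
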